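\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\U}{{\rm U}}
\newcommand{\kcal}{\mathcal K}
\newcommand{\ncal}{\mathcal N}
\newcommand{\ccal}{\mathcal C}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\dbar}{\bar\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Cal}{Cal}
\DeclareMathOperator{\dv}{div}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newenvironment{rem}{\par\medskip\noindent{\it Remark:\/} }{\par\medskip}
\newenvironment{defin}{\par\medskip\noindent{\it Definition:\/} }{\par\medskip}

\title[Critical points and extremal metrics]
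{Critical points of random sections: A short route to the asymptotics
and to extremal metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Douglas, Shiffman and Zelditch expanded, in powers of $N$, the expected
density of critical points of Morse index $q$ of a Gaussian section of
$L^N$, where $L$ is a positive line bundle on a compact manifold of
dimension $m$. The metric first affects the expected number of such
points through a multiple $\beta_{2q}(m)$ of the Calabi functional. They
showed by computer that $\beta_{2q}(m)>0$ for $m\le5$, and Baugher later
proved that $\sum_q\beta_{2q}(m)>0$ for all $m$. We give a short proof of
the expansion and of the positivity of $\beta_{2q}(m)$ for all $m$ and
$q$. The sign comes from an integration by parts along a cubic vector
field that preserves the Morse index.
\end{abstract}

\maketitle
\tableofcontents

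\section{Introduction}

In supergravity models of string theory, a supersymmetric vacuum is a
point where the covariant derivative of a holomorphic section vanishes.
The problem of counting vacua led Douglas, Shiffman and Zelditch
\cite{DSZ1,DSZ2} to ask how many such points a random section has, and
which Hermitian metric makes the average smallest. They found that for
high powers of a positive line bundle the answer is governed by Calabi's
functional. Our purpose is to give a simple proof of this result that
works in every dimension and for every Morse index.

Let $(L,h)$ be a positive Hermitian line bundle on a compact connected
complex manifold $M$ of dimension $m$. If $|e|_h^2=e^{-K}$ for a local
holomorphic frame $e$, we set $\om_h=\frac i2\partial\dbar K$ and
$dV_h=\om_h^m/m!$. We write $R$, $\Ric$, $\rho$ for the curvature tensor,
Ricci tensor and scalar curvature of $\om_h$. A random section of $L^N$ is
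a sum $s=\sum c_js_j$, where $\{s_j\}$ is an orthonormal basis of
$H^0(M,L^N)$ for the norm $\int_M|s|^2_{h^N}dV_h$ and the $c_j$ are
independent standard complex Gaussians. Its critical points are the zeros
of $\nabla s$, with $\nabla$ the Chern connection, and their Morse indices
are those of $\log|s|^2_{h^N}$. For $m\le q\le 2m$, let
$\kcal_{N,q,h}\,dV_h$ be the expected counting measure of the critical
points of index $q$, and let $\ncal_{N,q,h}$ be its mass. We drop $q$ when
all critical points are counted.

The constants below are moments of a measure on $\sym(m,\C)\times\C$,
where $\sym(m,\C)$ denotes the complex symmetric matrices, with the
Lebesgue measure $dH$ of the Hilbert--Schmidt norm. Put
\[
P=2HH^*-|x|^2I,\qquad n=\tfrac12(m+1)(m+2).
\]
Let $w_q(H,x)=|\det P|$ if $P$ has exactly $q-m$ negative eigenvalues, let
$w_q=0$ otherwise, and define
\[
d\mu_q=\pi^{-n}\,w_q(H,x)\,e^{-\tr HH^*-|x|^2}\,dH\,dx .
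\]
We give $\nabla^kR$ the weight $1+k/2$. A {\it curvature invariant of
order $j$\/} is a universal polynomial of weight $j$ in the components of
$R,\nabla R,\dots$ whose value is the same in all unitary frames. The
first two statements are Theorems 1.1--1.2 and Corollary 1.4 of
\cite{DSZ2}.

\begin{theo}\label{density}
In every $\ccal^k$ norm on $M$ there is a complete asymptotic expansion
\[
N^{-m}\kcal_{N,q,h}\sim b_{0q}+b_{1q}N^{-1}+b_{2q}N^{-2}+\cdots,
\]
in which $b_{jq}$ is a curvature invariant of order $j$. The first
coefficients are
\[
b_{0q}=\int d\mu_q,\qquad b_{1q}=\beta_{1q}\,\rho,\qquad
b_{2q}=\gamma_{0q}\Delta\rho+\gamma_{1q}\rho^2+\gamma_{2q}|\Ric|^2
+\gamma_{3q}|R|^2,
\]
with constants depending only on $m$ and $q$. Summing over $q$ gives the
expansion of $N^{-m}\kcal_{N,h}$.
\end{theo}

\begin{cor}\label{number}
Let $\Cal(h)=\int_M\rho^2\,dV_h$ and
$\beta_{2q}=\gamma_{1q}+\gamma_{2q}+\gamma_{3q}$. Then
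\begin{align*}
\ncal_{N,q,h}\sim{}&\frac{\pi^mb_{0q}}{m!}\,c_1(L)^m\,N^m
+\frac{\pi^m\beta_{1q}}{(m-1)!}\,c_1(M)\,c_1(L)^{m-1}\,N^{m-1}\\
&+\Big[\beta_{2q}\Cal(h)+\big(\beta'_{2q}\,c_1(M)^2
+\beta''_{2q}\,c_2(M)\big)\,c_1(L)^{m-2}\Big]N^{m-2}+\cdots,
\end{align*}
where $\beta'_{2q},\beta''_{2q}$ depend only on $m$ and $q$, and the terms
containing them are absent if $m=1$.
\end{cor}

The hard part of the problem has been the sign of $\beta_{2q}$. We
determine it by proving a formula that Baugher conjectured on the basis of
computer calculations. Up to a normalizing factor, it is recorded in
\cite[Appendix 2]{DSZ2}.

\begin{theo}\label{positive}
For all $m\ge1$ and $m\le q\le2m$,
\[
\beta_{2q}=\frac1{(m+1)(m+2)(m+3)}\int|x|^2\,d\mu_q\;>\;0 .
\]
\end{theo}

On a curve the moments of $\mu_q$ are elementary, and we recover
\cite[Theorem 1.3]{DSZ2}.

\begin{cor}\label{curves}
If $M$ is a curve of genus $g$, then
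\begin{align*}
\ncal_{N,1,h}&=\tfrac43\,c_1(L)\,N+\tfrac89(2g-2)
+\tfrac1{27\pi}\Cal(h)\,N^{-1}+O(N^{-2}),\\
\ncal_{N,2,h}&=\tfrac13\,c_1(L)\,N-\tfrac19(2g-2)
+\tfrac1{27\pi}\Cal(h)\,N^{-1}+O(N^{-2}).
\end{align*}
\end{cor}

We turn to the minimization problem. Call two metrics on $L$ {\it
equivalent\/} if one is the pull-back of the other by a bundle
automorphism covering a biholomorphism of $M$; for example, $h$ is
equivalent to $2h$. Equivalent metrics have the same expected numbers for
all $N$, so the strict minimality considered in \cite{DSZ2} has to be read
as follows.

\begin{defin}
$\ncal_{N,q,h}$ is {\it asymptotically minimal\/} if each positively
curved $h_1$ not equivalent to $h$ satisfies
$\ncal_{N,q,h}<\ncal_{N,q,h_1}$ for $N\ge N_0(h_1)$. The same definition
applies to $\ncal_{N,h}$.
\end{defin}

\begin{cor}\label{minimal}
For any $m$ and any $q\in\{m,\dots,2m\}$, each of the following conditions
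implies the other two:
\begin{itemize}
\item $h$ minimizes $\Cal$ among the positively curved metrics on $L$;
\item $\ncal_{N,q,h}$ is asymptotically minimal;
\item $\ncal_{N,h}$ is asymptotically minimal.
\end{itemize}
They hold for at most one $h$ up to equivalence, and they hold if $\rho$
is constant.
\end{cor}

This is Conjecture 1.5 of \cite{DSZ2}, established there for $m\le5$
(Theorem 1.6 and Corollary 1.7). That proof rewrites $\beta_{2q}$ by means
of a regularized Fourier transform and the Harish-Chandra--Itzykson--Zuber
formula, and evaluates the result by residues on a computer. Baugher
\cite{Ba} started from the same transformed integral. Using iterated
residues, a change of variables for each index and an extension of
Selberg's integral, he proved in all dimensions that $\beta_{2q}>0$ for
$q=m$ and that $\sum_q\beta_{2q}>0$. He left the other individual indices
open, and we know of no later solution.

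Our proof of Theorem \ref{positive} uses none of these tools, and it
evaluates no integral against $\mu_q$. The main observation is that the
flow $\dot H=PH$ preserves the signature of $P$. Integration by parts
along it therefore gives a relation among moments that holds for each
$\mu_q$ separately. This relation and homogeneity yield the theorem in a
few lines. We also shorten the proof of Theorem \ref{density}. The
covariance of the whole $2$-jet of $s$ is given by the one-line formula
\eqref{exact}, which replaces the expansion of conditional covariance
matrices in \cite{DSZ2}.

Several ingredients are borrowed. The use of the Kac--Rice formula with the
Szeg\"o kernel expansion, the Chern--Weil step, and the unitary averaging
in Lemma \ref{moments} come from \cite{DSZ1,DSZ2}. Our test tensor in
\S\ref{s-moments} is, up to scale, the curvature of their model, the
product of $\CP^1$ and a flat torus. Half-integer weights in normal
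coordinates are used as in \cite{LS}. Deriving moment relations from a
divergence is Aomoto's method \cite{Ao}, known in random matrix theory as
the method of loop equations; Baugher applies it to Selberg integrals over
the positive orthant. What we add is a vector field adapted to the Morse
index.

In \S\ref{s-background} we state the two analytic results that we quote
and derive a formula for the density. Theorem \ref{density} and Corollary
\ref{number} are proved in \S\ref{s-asymptotics}, Theorem \ref{positive}
in \S\ref{s-sign}, and the last two corollaries in \S\ref{s-consequences}.
No result of \cite{DSZ1,DSZ2,Ba} is assumed.

\section{Background}\label{s-background}

\subsection{Normal coordinates and the Szeg\"o kernel}

Given $z_0\in M$ and a unitary frame at $z_0$, we choose K\"ahler normal
coordinates $z$ centered at $z_0$ and a frame $e$ of $L$ such that
\begin{equation}\label{normal}
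K(z)=|z|^2-\tfrac14R(z)+O(|z|^5),\qquad
R(z)=\sum R_{j\bar kp\bar l}\,z_j\bar z_kz_p\bar z_l .
\end{equation}
Our conventions are $\Ric_{j\bar k}=\sum_pR_{j\bar kp\bar p}$ and
$\rho=\sum_j\Ric_{j\bar j}$. The quantities $|R|^2$ and $|\Ric|^2$ are the
sums of the squared moduli of these components. Let
$B_N=\sum|s_j|^2_{h^N}=\E|s|^2_{h^N}$ be the Szeg\"o kernel on the
diagonal.

\begin{theo}[Catlin \cite{Cat}, Zelditch \cite{Ze}, Lu \cite{Lu}]\label{tyz}
In every $\ccal^k$ norm,
\[
B_N\sim(N/\pi)^m\,(1+a_1N^{-1}+a_2N^{-2}+\cdots),
\]
where $a_j$ is a curvature invariant of order $j$ and $a_1=\rho/2$.
\end{theo}

\subsection{The density as a function of a covariance matrix}

We use the Kac--Rice formula in the following form
\cite[Theorem 6.4 and Proposition 6.5]{AW}. Let $X_s$ be a smooth map from
a domain in $\C^m$ to $\C^m$, depending linearly on a Gaussian vector $s$,
and suppose that $X_s(u)$ has a density $p_u$ for each $u$. If $A$ is an
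open set of pairs $(u,s)$, then the zeros $u$ of $X_s$ with $(u,s)\in A$
have expected density
\begin{equation}\label{KR}
p_u(0)\;\E\big(\,|{\det}_{\mathbb R}\,dX_s(u)|\;{\bf 1}_A(u,s)\ \big|\
X_s(u)=0\,\big).
\end{equation}
(The weight ${\bf 1}_A$ is an increasing limit of bounded continuous
weights.) When $X_s$ represents $\nabla s$, the expression \eqref{KR} is
unaffected by a change of frame and transforms as a density under a change
of coordinates. So we may evaluate it at each point in the coordinates
\eqref{normal} centered there.

Let $\ep=N^{-1/2}$, write $s=fe^{\otimes N}$, and set
\[
F(u)=\frac{f(\ep u)}{\sqrt{B_N(z_0)}}
=x+\xi^tu+\frac1{\sqrt2}\,u^tHu+O(|u|^3),\qquad H\in\sym(m,\C).
\]
The $2$-jet $J=(x,\xi,H)$ lies in a space of dimension $n$. For the norm
$|x|^2+|\xi|^2+\tr HH^*$, the numbers
$\partial^\alpha F(0)/\sqrt{\alpha!}$ with $|\alpha|\le2$ are orthonormal
coordinates of $J$. Let $C=\E(JJ^*)$ be their covariance matrix.

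\begin{lem}\label{formula}
If $B_N>0$ and $C$ is positive definite at every point, then
$\kcal_{N,h}=\sum_q\kcal_{N,q,h}$ and
\[
N^{-m}\kcal_{N,q,h}(z_0)=\Phi_q(C):=\frac1{\pi^n\det C}
\int w_q(H,x)\,e^{-J^*C^{-1}J}\Big|_{\xi=0}\,dH\,dx .
\]
\end{lem}

\begin{proof}
In the coordinates $u$, the form $\nabla s$ is a constant multiple of
\[
X(u)=\partial F-F\,\partial\big(NK(\ep u)\big)
=\xi+\sqrt2\,Hu-x\bar u+O(|u|^2).
\]
Thus $X(0)=\xi$, and the real Jacobian at $0$ is
\[
\det\begin{pmatrix}\sqrt2\,H&-xI\\-\bar xI&\sqrt2\,\bar H\end{pmatrix}
=\det P .
\]
If $\xi=0$ and $x\ne0$, the quadratic part of $\log|s|^2_{h^N}$ is
$\operatorname{Re}(\sqrt2\,u^tHu/x)-|u|^2$. By Takagi's factorization, a
unitary change of $u$ turns $u^tHu/x$ into $\sum\sigma_ju_j^2/|x|$, where
the $\sigma_j$ are the singular values of $H$. The quadratic part then has
eigenvalues $-1\pm\sqrt2\,\sigma_j/|x|$, so the Morse index is $m$ plus
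the number of negative eigenvalues of $P$. Now apply \eqref{KR}, noting
that $\{x=0\}$ is a null set, that $\sum_qw_q=|\det P|$, and that
$du=N^mdV_h$ at $z_0$.
\end{proof}

Differentiation under the integral sign shows that $\Phi_q$ is smooth on
the positive definite Hermitian matrices.

\section{Asymptotics of the density and of the number}\label{s-asymptotics}

\subsection{The covariance of the $2$-jet}

For a smooth real function $\varphi$ near $0\in\C^m$, define the Hermitian
$n\times n$ matrix
\[
[\varphi]=\left(\frac{\partial^\alpha\dbar^\beta\varphi(0)}
{\sqrt{\alpha!\,\beta!}}\right)_{|\alpha|,|\beta|\le2}.
\]
Then $[e^{|u|^2}]=I$, and $[\,|F|^2]=JJ^*$ because $F$ is holomorphic. For
$g\in\U(m)$, the substitution $u\mapsto gu$ conjugates $[\varphi]$ by the
unitary map $(x,\xi,H)\mapsto(x,g^t\xi,g^tHg)$, which preserves $w_q$ and
the subspace $\xi=0$. Hence $\varphi\mapsto\Phi_q(I+[\varphi])$ is
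$\U(m)$-invariant.

By the definition of $B_N$, we have
$\E|F(u)|^2=e^{NK(\ep u)}B_N(\ep u)/B_N(0)$. The bracket ignores terms
that are $O(|u|^5)$, so \eqref{normal} gives the exact formula
\begin{equation}\label{exact}
C=I-\frac{\ep^2}4\,[R]
+\left[e^{|u|^2}\Big(\frac{B_N(\ep u)}{B_N(0)}-1\Big)\right].
\end{equation}

\begin{lem}\label{covariance}
As a function on the unitary frame bundle of $M$, and in every $\ccal^k$
norm,
\[
C\sim I+\ep^2C_2+\ep^3C_3+\ep^4C_4+\cdots .
\]
The entries of $C_r$ are universal polynomials of weight $r/2$ in
$R,\nabla R,\dots$. Moreover $C_2=-\frac14[R]$ and
$C_4=\frac12[e^{|u|^2}\rho^{(2)}]$, where $a^{(k)}$ denotes the part of
degree $k$ in the Taylor series of $a$.
\end{lem}

\begin{proof}
The last term of \eqref{exact} involves only derivatives
$\partial^\alpha\dbar^\beta$ with $|\alpha|,|\beta|\le2$. At $z_0$, such
derivatives of a function $a$ equal the covariant ones, up to contractions
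of $R\otimes\nabla a$ in order three and of $R\otimes\nabla^2a$ and
$\nabla R\otimes\nabla a$ in order four. To see this, apply one or two
antiholomorphic derivatives to
$\nabla_j\nabla_pa=\partial_j\partial_pa-\sum\Gamma^l_{jp}\partial_la$,
and use $\Gamma(z_0)=0$ and $\dbar\Gamma=-R$. Therefore $C$ is a universal
polynomial in $\ep$, $R$, $\nabla R$ and the tensors $\nabla^kB_N/B_N$
with $k\le4$, and the entries of $[e^{|u|^2}a_j^{(k)}]$ have weight
$j+k/2$. By Theorem \ref{tyz}, the last term of \eqref{exact} has the
expansion
\[
\Big(1+\sum_{j\ge1}\ep^{2j}a_j(z_0)\Big)^{-1}\;
\sum_{j\ge1}\sum_{k=1}^4\ep^{2j+k}\,\big[e^{|u|^2}a_j^{(k)}\big].
\]
It starts at order $\ep^3$, and only $j=1$, $k=2$ contributes to $\ep^4$.
\end{proof}

\subsection{Proof of Theorem \ref{density}}

Since $C\to I$ uniformly, Lemma \ref{formula} applies for large $N$.
Taylor's formula for $\Phi_q$ at $I$ gives an expansion of
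$N^{-m}\kcal_{N,q,h}$ in which the coefficient of $\ep^r$ is a universal
curvature polynomial of weight $r/2$. The density does not depend on the
unitary frame, so neither do these coefficients. Reversing the sign of the
frame multiplies a polynomial of weight $r/2$ by $(-1)^r$, so the odd
coefficients vanish. This proves the existence and the form of the
expansion. With derivatives of $\Phi_q$ taken at $I$, its first terms are
\[
b_{0q}=\Phi_q(I)=\int d\mu_q,\qquad b_{1q}=\Phi_q'(C_2),\qquad
b_{2q}=\Phi_q'(C_4)+\tfrac12\Phi_q''(C_2,C_2).
\]

The term $\Phi_q'(C_4)$ is a $\U(m)$-invariant linear function of the
quadratic form $\rho^{(2)}$, and so is a multiple of its trace
$\Delta\rho$. The terms containing $C_2$ are invariant polynomials of
degrees one and two on the space of tensors with the K\"ahler curvature
symmetries. By Weyl's theorem on unitary invariants \cite{We}, they are
linear combinations of complete contractions. These are $\rho$ in degree
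one, and $\rho^2$, $|\Ric|^2$, $|R|^2$ in degree two. Thus, for every such
tensor $R$,
\begin{equation}\label{taylor}
\Phi_q\big(I-\tfrac t4[R]\big)=b_{0q}+t\,\beta_{1q}\,\rho
+t^2\big(\gamma_{1q}\rho^2+\gamma_{2q}|\Ric|^2+\gamma_{3q}|R|^2\big)
+O(t^3),
\end{equation}
and $b_{1q}$, $b_{2q}$ are as stated.\qed

\subsection{Integrating the density: proof of Corollary \ref{number}}

We have $[\om_h]=\pi c_1(L)$ and $\int_M\Delta\rho\,dV_h=0$. The standard
Chern--Weil identities (see \cite{Ca1}) read
\begin{align*}
\int_M\rho\,dV_h&=\frac{\pi^m}{(m-1)!}\,c_1(M)\,c_1(L)^{m-1},\\
\int_M(\rho^2-|\Ric|^2)\,dV_h&=\frac{\pi^m}{(m-2)!}\,
c_1(M)^2\,c_1(L)^{m-2},\\
\int_M(|\Ric|^2-|R|^2)\,dV_h&=\frac{\pi^m}{(m-2)!}\,
\big(c_1(M)^2-2c_2(M)\big)\,c_1(L)^{m-2}.
\end{align*}
When $m=1$, the last two integrands vanish. The corollary follows on
integrating the expansion of Theorem \ref{density} over $M$.\qed

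\section{Proof of Theorem \ref{positive}: the sign of
$\beta_{2q}$}\label{s-sign}

Fix $q$, and write
\[
\av{\psi}=\int\psi\,d\mu_q,\qquad y=|x|^2,\qquad T=\tr(HH^*),\qquad
Q=\tr(HH^*HH^*).
\]
Let $D=\frac12m(m+1)$ be the dimension of $\sym(m,\C)$, so that $n=D+m+1$.
We need two lemmas. The first expresses the constants as moments; its
second formula is \cite[Lemma 6.3]{DSZ2}.

\begin{lem}\label{moments}
We have $2\beta_{1q}=\av1-\av T/D$ and
\[
4\beta_{2q}=\av1-\frac{4\av T}{m(m+1)}
+\frac{4\av{T^2+2Q}}{m(m+1)(m+2)(m+3)} .
\]
\end{lem}

\begin{lem}\label{relations}
The moments of $\mu_q$ satisfy
\begin{align}
\av{T+y}&=n\av1,\label{r1}\\
\av{T^2+yT}&=(n+1)\av T,\label{r2}\\
\av{2Q-yT}&=2(m+2)\av T-D\av y.\label{r3}
\end{align}
\end{lem}

To deduce the theorem, add \eqref{r2} and \eqref{r3}:
\[
\av{T^2+2Q}=\tfrac12(m+3)(m+4)\av T-\tfrac12m(m+1)\av y .
\]
Substituting this into Lemma \ref{moments} and then using \eqref{r1}, we
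get
\begin{align*}
4\beta_{2q}&=\av1-\frac{\av T}n-\frac{2\av y}{(m+2)(m+3)}\\
&=\frac{2\av y}{(m+1)(m+2)}-\frac{2\av y}{(m+2)(m+3)}
=\frac{4\av y}{(m+1)(m+2)(m+3)} .
\end{align*}
Finally $\av y>0$, because $y\,w_q>0$ near the point where $x=1$ and $H$
is diagonal with $q-m$ zeros and $2m-q$ ones. It remains to prove the
lemmas.

\subsection{Proof of Lemma \ref{moments}}\label{s-moments}

In \eqref{taylor} take $R(u)=|u_1|^4$, for which $\rho=|\Ric|^2=|R|^2=1$,
and put $t=2\tau$. The matrix $I-\frac t4[R]$ is diagonal, with entry
$1-\tau$ at the coordinate $H_{11}$ and $1$ elsewhere. Hence
\[
b_{0q}+2\beta_{1q}\tau+4\beta_{2q}\tau^2+O(\tau^3)
=\int\frac1{1-\tau}\,\exp\Big(-\frac{\tau|H_{11}|^2}{1-\tau}\Big)\,d\mu_q .
\]
Comparing coefficients gives
\begin{equation}\label{laguerre}
2\beta_{1q}=\av{1-|H_{11}|^2},\qquad
4\beta_{2q}=\av{1-2|H_{11}|^2+\tfrac12|H_{11}|^4}.
\end{equation}

Since $\mu_q$ is invariant under $H\mapsto g^tHg$ for $g\in\U(m)$, we have
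$|v|^{4k}\av{|H_{11}|^{2k}}=\av{|v^tHv|^{2k}}$ for all $v\in\C^m$. We
average this over a standard complex Gaussian vector $v$. On the left,
$\E|v|^{4k}=m(m+1)\cdots(m+2k-1)$. On the right, Takagi's factorization
shows that $v^tHv$ has the law of $\sum\sigma_jv_j^2$. As $\E|v_j|^4=2$
and $\E|v_j|^8=24$,
\[
\E|v^tHv|^2=2T,\qquad
\E|v^tHv|^4=24\sum_j\sigma_j^4+8\sum_{j\ne k}\sigma_j^2\sigma_k^2
=8(T^2+2Q).
\]
Therefore
\[
\av{|H_{11}|^2}=\frac{2\av T}{m(m+1)},\qquad
\av{|H_{11}|^4}=\frac{8\av{T^2+2Q}}{m(m+1)(m+2)(m+3)},
\]
and \eqref{laguerre} gives the lemma.\qed

\subsection{Proof of Lemma \ref{relations}}

On each component of $\{\det P\ne0\}$ the function $w_q$ equals $\det P$,
$-\det P$ or $0$, and it vanishes on the null set $\{\det P=0\}$. So $w_q$
is locally Lipschitz, and it and its gradient grow polynomially. It
follows that $\dv(w_qe^{-T-y}V)$ has integral zero for every polynomial
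vector field $V$ on the real vector space $\sym(m,\C)\times\C$. If
$V(\det P)=\lambda\det P$ for a polynomial $\lambda$, this says that
\begin{equation}\label{parts}
\av{V(T+y)}=\av{\dv V+\lambda}.
\end{equation}
The relations \eqref{r1}--\eqref{r3} are \eqref{parts} for the following
three fields:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
V&V(T+y)&\dv V&\lambda\\ \hline
\frac12(H,x)&T+y&D+1&m\\
\frac12T\,(H,x)&T^2+yT&(D+2)T&mT\\
\frac12(PH,0)&2Q-yT&2(m+1)T-Dy&2T
\end{array}
\]
The first two rows are Euler's identity: $T$, $y$, $\det P$ are
homogeneous of degrees $2$, $2$, $2m$ on a space of real dimension
$2(D+1)$.

For the third row, note that $\frac12PH=H\bar HH-\frac12yH$ is symmetric.
Put $A=HH^*$. It commutes with $P=2A-yI$, so
\[
V(A)=\tfrac12(PA+AP)=PA,\qquad V(y)=0,\qquad V(P)=2PA .
\]
Hence $V(T+y)=\tr PA=2Q-yT$ and $V(\det P)=2T\det P$. The divergence is
twice the real part of the trace of the complex-linear part of $dV$, which
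acts on $\sym(m,\C)$ by
\[
S\mapsto AS+SA^t-\tfrac12yS .
\]
The eigenvalues of this map are $\sigma_j^2+\sigma_k^2-\frac12y$ for
$j\le k$, and their sum is $(m+1)T-\frac12Dy$. This verifies the table and
completes the proof of Theorem \ref{positive}.\qed

\begin{rem}
Lemma \ref{moments} and \eqref{r1} give
$b_{0q}+m\beta_{1q}=\av y/(m+1)$. Thus the coefficient of Calabi's
functional is determined by the two topological terms before it:
\begin{equation}\label{linear}
(m+2)(m+3)\,\beta_{2q}=b_{0q}+m\,\beta_{1q}.
\end{equation}
This provides a check. For $q=3$ on $\CP^2$, where $\rho=6$, the exact
count in \cite[Appendix 1]{DSZ2} is $16(N-1)^3N^2/(3N-2)^3$. It gives
$b_{03}=32/(27\pi^2)$ and $\beta_{13}=-b_{03}/6$. Then \eqref{linear}
yields $\beta_{23}=16/(405\pi^2)$, the value found by computer in
\cite[\S6.4]{DSZ2}.
\end{rem}

\section{Curves and minimizing metrics}\label{s-consequences}

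\subsection{Dimension one: proof of Corollary \ref{curves}}

For $m=1$, integrating out the arguments of $H$ and $x$ turns $\mu_1$ and
$\mu_2$ into the restrictions of $\pi^{-1}|2T-y|\,e^{-T-y}\,dT\,dy$ to
$2T>y$ and $2T<y$. Integrating out $T$ leaves the densities
\[
\frac2\pi\,e^{-3y/2}\quad(q=1),\qquad
\frac1\pi\big((y-2)e^{-y}+2e^{-3y/2}\big)\quad(q=2)
\]
on $y>0$. So $\pi b_{01}=\frac43$ and $\pi b_{02}=\frac13$, and
$\pi\av y=\frac89$ in both cases. Theorem \ref{positive} gives
$\beta_{2q}=1/(27\pi)$, and \eqref{linear} gives
$\pi\beta_{11}=-\frac89$ and $\pi\beta_{12}=\frac19$. Now apply Corollary
\ref{number} with $c_1(M)=2-2g$.\qed

\subsection{Extremal metrics: proof of Corollary \ref{minimal}}

We first recall why any two minimizers $h,h_1$ of $\Cal$ are equivalent.
Their K\"ahler forms are extremal and cohomologous. By the uniqueness
theorem of Berman and Berndtsson \cite{BB}, $\om_{h_1}=\phi^*\om_h$ for
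some $\phi$ in the identity component of $\operatorname{Aut}(M)$. By
Calabi \cite{Ca2}, the Lie algebra of this group is the sum of the
$\om_h$-parallel fields and the ideal of holomorphic fields that are
$(1,0)$-gradients of complex functions. The former preserve $\om_h$ and
the latter lift to $L$, so we may assume that $\phi$ lifts to $L$. Then
$h_1$ and $\phi^*h$ have the same curvature, and so differ by a constant
factor.

Now Corollary \ref{number} gives
\[
\ncal_{N,q,h_1}-\ncal_{N,q,h}
=\beta_{2q}\big(\Cal(h_1)-\Cal(h)\big)N^{m-2}+O(N^{m-3}),
\]
and $\beta_{2q}>0$ by Theorem \ref{positive}. If $h$ minimizes $\Cal$ and
$h_1$ is not equivalent to $h$, then $\Cal(h_1)>\Cal(h)$, so the
difference is positive for large $N$. If $h$ does not minimize $\Cal$,
choose $h_1$ with $\Cal(h_1)<\Cal(h)$. It is not equivalent to $h$, and
the difference is negative for large $N$. Summing over $q$ gives the same
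conclusions for $\ncal_{N,h}$. Finally, a metric with constant $\rho$
minimizes $\Cal$ by the Cauchy--Schwarz inequality, since $\int_MdV_h$ and
$\int_M\rho\,dV_h$ do not depend on $h$.\qed

\end{document}
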